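# The exact domain of attraction of Poisson–Dirichlet graphons and permutons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that random graphs and permutations built by substitution converge to Poisson–Dirichlet graphons and permutons when their weights satisfy certain regularity assumptions. For $0<\alpha<1$ we replace these assumptions by conditions that are necessary and sufficient, among all weight sequences, for convergence of the structure together with its blocks. In particular, criticality and regular variation are consequences of convergence. Convergence of the block sizes is already forced by samples of three points. We also determine all limits that can arise from arbitrary weights.

## 1. Introduction

### 1.1 The model

A *structure* is either a graph or a pair of linear orders on a set; in the second case a finite structure is a permutation. Fix one of the two kinds. The *substitution* of components $C_1,\dots,C_\ell$ into a head on $[\ell]$ is a structure on the disjoint union of the $C_i$. Two points of the same component are related as in that component. Points of different components $C_i,C_j$ are related as $i,j$ are in the head. The point sets of the components are the *blocks*.

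A *model* consists of nonnegative weights $(v_\ell)_{\ell\ge1}$ and $(w_k)_{k\ge1}$, and random structures $\mathsf H_\ell$ on $[\ell]$ and $\mathsf C_k$ on $[k]$. Put
$$V(z)=\sum v_\ell z^\ell,\qquad W(z)=\sum w_kz^k,\qquad U(z)=V(W(z))=\sum u_nz^n .$$
These are formal series. We assume that $u_n>0$ for infinitely many $n$, called *admissible*, and take limits along these $n$. Draw a composition $(K_1,\dots,K_{N_n})$ of $n$, giving $(k_1,\dots,k_\ell)$ probability $v_\ell w_{k_1}\cdots w_{k_\ell}/u_n$. Let $\mathsf G_n$ be the substitution of independent copies of $\mathsf C_{K_i}$ into an independent copy of $\mathsf H_{N_n}$. This includes the supergraphs and superpermutations of [15]. The block sizes form a *Gibbs partition*.

A *limit law* $L$ is the law of an exchangeable random structure on $\mathbb N$. We write $L(F)$ for the probability that its restriction to $[q]$ is $F$. Limit laws correspond bijectively to laws of random graphons, or permutons. Convergence in distribution of random graphs or permutations means convergence of the structures induced on $q$ random points, for every $q$. See [6, Thms. 3.1, 5.3] and [2, Thm. 2.5, Prop. 2.9].

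For $F$ on $[q]$, let $h_F(\ell)$ and $c_F(k)$ be the probabilities that an ordered sample of $q$ distinct uniform points of $\mathsf H_\ell$, respectively $\mathsf C_k$, induces $F$. They are $0$ if there are fewer than $q$ points.

As in [15], $\mathsf G_n$ remembers its blocks. A sample of $q$ distinct points therefore induces a *pattern* $\omega$, consisting of:

- a partition of $[q]$ into classes of sizes $q_1,\dots,q_j$, listed by least element;
- a structure $F_0$ on $[j]$, inherited from the head;
- structures $F_1,\dots,F_j$ on the classes.

Let $P_n(\omega)$ be the probability of $\omega$, and $\pi_n(q_1,\dots,q_j)$ that of its partition. Thus $\pi_n(q)$ is the probability that $q$ points lie in one block. We say that $\mathsf G_n$ *converges with blocks* if every $P_n(\omega)$ converges. This implies convergence as a graphon or permuton.

By Kingman's correspondence [13, Ch. 2], the ranked sequence of the $K_i/n$ converges in law, in the product topology, if and only if all $\pi_n(q_1,\dots,q_j)$ converge. The two limits determine each other. Write $x^{\overline q}$ and $x^{\underline q}$ for rising and falling factorials. The law $\mathrm{PD}(\alpha,\theta)$ corresponds to the Ewens–Pitman formula [13, Thm. 3.2]
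$$\pi_{\alpha,\theta}(q_1,\dots,q_j)=\frac{\prod_{i=1}^{j-1}(\theta+i\alpha)}{(1+\theta)^{\overline{q-1}}}\prod_{i=1}^j(1-\alpha)^{\overline{q_i-1}} .$$
The limits of interest have the product form
$$P(\omega)=\pi(q_1,\dots,q_j)\,L_H(F_0)\prod_{i=1}^jL_C(F_i).\tag{1}$$
For $\pi=\pi_{\alpha,\theta}$ we denote (1) by $\mathbf{PD}(\alpha,\theta,L_H,L_C)$. With the partition forgotten, it is the sampling law of the Poisson–Dirichlet graphon or permuton with these parameters [15, Defs. 5.1, 9.1].

### 1.2 Previous results

Let $\rho$ be the radius of convergence of $W$. Write $RV_s$ for the functions that vary regularly at infinity with index $s$.

The strongest invariance principle I know of is due to Stufler [15, Thms. 3.1, 5.3, 9.3], extending [14]. It gives the Poisson–Dirichlet limit with $\theta=-\alpha\beta$, where $0<\alpha<1$ and $\beta<1$, under five assumptions:

1. $\rho>0$, and $W(\rho)$ is the radius of convergence of $V$;
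2. $\sum_{k>n}w_k\rho^k\in RV_{-\alpha}$;
3. $w_n\rho^n=O\big(n^{-1}\sum_{k>n}w_k\rho^k\big)$;
4. $v_\ell W(\rho)^\ell\in RV_{-1-\beta}$;
5. $\mathsf H_\ell\to L_H$ and $\mathsf C_k\to L_C$.

Other regimes, including the boundary indices $0$ and $1$, are treated in [14, 4, 1]. These results also assume regularity of the weights and give sufficient conditions.

Assumption 3 comes from Doney's renewal theorem [7]. Caravenna and Doney [5] found the necessary and sufficient condition for the strong renewal theorem, which is the case $v_\ell\equiv1$. Doney [8, Thm. 9] states its extension to regularly varying $v_\ell$, with the details of the proof omitted. Both results concern the asymptotics of $u_n$ and presuppose regular variation.

In the converse direction, Kerov [11] proved that Gibbs partitions which are *exactly* consistent in $n$ obey the Ewens–Pitman formula.

### 1.3 New results

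We first dispose of periodicity. Exclude the trivial case of a single allowed block size. Let $k_0$ be the least $k$ with $w_k>0$, and let $d=\gcd\{k-k_0:w_k>0\}$. Call the model *reduced* if $\ell k_0\bmod d$ is the same for all $\ell$ with $v_\ell>0$. This is automatic if $d=1$. It is no loss of generality: size $n$ only involves those $\ell$ with $\ell k_0\equiv n\pmod d$, so any model splits into reduced models, one for each residue class of $n$.

Fix $0<\alpha<1$ and $\theta>-\alpha$, and put $\sigma=1+\theta/\alpha>0$. Our conditions are as follows.

**(W)** We have $0<\rho<\infty$ and $\tau:=W(\rho)<\infty$. With $p_k=w_k\rho^k/\tau$, the function $T(x):=1/\sum_{k>x}p_k$ is in $RV_\alpha$.

**(V)** The function $M(x):=\sum_{\ell\le x}\ell v_\ell\tau^\ell$ is in $RV_\sigma$.

**(L)** With $g(x)=M(T(x))/x$, and $n$ running over all positive integers,
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{T(n)}{g(n)}\sum_{1\le m\le\delta n}p_{n-m}\,g(m)=0 .$$

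**(A)** For every finite structure $F$, as $x\to\infty$,
$$\frac{\sum_{\ell\le x}\ell v_\ell\tau^\ell h_F(\ell)}{M(x)}\to L_H(F),\qquad \frac{\sum_{k\le x}kp_kc_F(k)}{\sum_{k\le x}kp_k}\to L_C(F).$$

**Theorem 1 (sharp invariance principle).** *In a reduced model, $\mathsf G_n$ converges with blocks to $\mathbf{PD}(\alpha,\theta,L_H,L_C)$ if and only if (W), (V), (L) and (A) hold.*

*If (W), (V) and (A) hold but (L) fails, this convergence still holds along a set of admissible $n$ of relative density one, but the ranked $K_i/n$ have no limit law along the full sequence.*

For $j\ge0$ put
$$\kappa_j=\frac{d\,\alpha\sigma\,\Gamma(\sigma+j)}{\Gamma(1-\alpha)^{\sigma+j-1}\,\Gamma(1+\theta+j\alpha)} .$$

**Theorem 2 (three points suffice).** *In a reduced model the following are equivalent.*

- (a) *The ranked $K_i/n$ converge in law to $\mathrm{PD}(\alpha,\theta)$.*
- (b) *$\pi_n(2)\to\frac{1-\alpha}{1+\theta}$ and $\pi_n(3)\to\frac{(1-\alpha)(2-\alpha)}{(1+\theta)(2+\theta)}$.*
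- (c) *(W), (V) and (L) hold.*
- (d) *(W) and (V) hold, and $u_n\rho^n\sim\kappa_0\,g(n)/T(n)$.*

The next result is an asymptotic form of Kerov's theorem. It applies to every model, even if $V$ or $W$ has radius of convergence zero.

**Theorem 3 (all possible limits).** *If the ranked $K_i/n$ converge in law, the limit is one of the following:*

- (I) *$(1,0,0,\dots)$ with some probability $p\in[0,1]$, and $(0,0,\dots)$ otherwise;*
- (II) *$\mathrm{PD}(\alpha,\theta)$ for some $0\le\alpha<1$ and $\theta>-\alpha$;*
- (III) *a ranked symmetric Dirichlet vector with $m\ge2$ coordinates, or the constant vector $(1/m,\dots,1/m)$.*

*If $\mathsf G_n$ converges with blocks, its limit has the form (1) for some limit laws $L_H,L_C$. In case (III), $L_H$ is instead an exchangeable law on $[m]$. All these limits occur.*

Some care is needed for a converse without blocks: if all heads and components are edgeless, the graph carries no information about the weights. The next corollary gives two converses in the ordinary topology. Let $e_H,e_C$ and $\Delta_H,\Delta_C$ be the expected edge and triangle densities of $L_H,L_C$. For permutations, use inversion graphs.

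**Corollary 4.** *Fix reduced weights. Let $(\ast)$ be the statement that $\mathsf G_n$ converges in the ordinary sense to the Poisson–Dirichlet graphon, or permuton, with parameters $(\alpha,\theta,L_H,L_C)$.*

1. *$(\ast)$ holds for all choices of $\mathsf H_\ell\to L_H$ and $\mathsf C_k\to L_C$ if and only if (W), (V) and (L) hold.*
2. *Fix one such choice, with $e_H\ne e_C$ and $\Delta_C+2\Delta_H\ne3e_Ce_H$. Then (W), (V) and (L) hold if and only if $(\ast)$ holds and $N_n\to\infty$ in probability.*

**Proposition 5.** *Assume (W) and (V). Then (L) holds if $\alpha+\theta>1$, or if $p_n=O(1/(nT(n)))$. Whenever $\alpha+\theta\le1$, there are weights satisfying (W) and (V) but not (L).*

Thus Theorem 1 contains Stufler's invariance principle and weakens each of his assumptions 3–5. For instance, (V) allows head sizes to be restricted to perfect squares. Condition (A) allows components that are complete for even sizes and edgeless for odd sizes.

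For regularly varying $v_\ell\tau^\ell$, condition (L), the threshold $\alpha+\theta>1$, and the equivalence (c)⇔(d) are those of [5, 8]. We give an independent proof under the weaker hypothesis (V). The main new points are the necessity of (W), (V) and (A), the three-point criterion, and Theorem 3. We do not determine the domains of attraction in cases (I) and (III), or for $\alpha=0$.

## 2. Preliminaries

We use standard facts on regular variation from [3, §§1.5–1.7]: uniform convergence, Potter's bounds, Karamata's integral theorem and the monotone density theorem. We also use Karamata's Tauberian theorem in the following form. If $m_k\ge0$, $B\in RV_s$, $s>0$ and $c\ge0$, then
$$\sum_{k\le x}m_k=(c+o(1))B(x)\iff\sum_km_kz^k=\big(c\,\Gamma(1+s)+o(1)\big)B\Big(\frac1{1-z}\Big)\quad(z\uparrow1).$$

**Lemma 6.** *Let $m_k\ge0$ and $B(x)=\sum_{k\le x}m_k\in RV_s$ with $s>0$. Let $\chi_k,\chi\in[0,1]$, and let $\tilde m_k=(1+o(1))k^im_k\ge0$ for some $i\ge0$. The following are equivalent.*

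1. $B(x)^{-1}\sum_{k\le x}m_k\chi_k\to\chi$.
2. $B(x)^{-1}\sum_km_k\chi_k\delta_{k/x}\to\chi\,sy^{s-1}dy$ *vaguely on* $(0,\infty)$.
3. $\sum_k\tilde m_k\chi_kz^k\big/\sum_k\tilde m_kz^k\to\chi$ *as* $z\uparrow1$.

*Proof.* Statement 1, applied at $xy$, gives convergence of the distribution functions in statement 2. The converse holds because $(0,\varepsilon]$ has mass at most $\varepsilon^s+o(1)$.

Taking $\chi_k\equiv1$ and integrating $y^i$ gives $\sum_{k\le x}\tilde m_k\sim\frac s{s+i}x^iB(x)$. Multiplying the measures by $y^{\pm i}$ now shows that statement 2 for $m$ is equivalent to statement 2 for $\tilde m$, hence to statement 1 for $\tilde m$. By the Tauberian theorem this is statement 3. ∎

For a structure $F$ on $q$ points define
$$V_F(z)=\sum_\ell\ell^{\underline q}v_\ell h_F(\ell)z^{\ell-q},\qquad W_F(z)=\sum_kk^{\underline q}w_kc_F(k)z^{k-q}.$$
Summed over $F$, these give the derivatives $V^{(q)}$ and $W^{(q)}$.

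To compute $P_n(\omega)$, sum over the $\ell^{\underline j}$ ordered choices of blocks receiving the $j$ classes. If these blocks have sizes $k_1,\dots,k_j$, the sample falls into them as prescribed with probability $\prod_ik_i^{\underline{q_i}}/n^{\underline q}$. Hence
$$n^{\underline q}u_nP_n(\omega)=\sum_{\ell,k_1,\dots,k_j}\ell^{\underline j}v_\ell h_{F_0}(\ell)\Big(\prod_{i=1}^jk_i^{\underline{q_i}}w_{k_i}c_{F_i}(k_i)\Big)[z^{n-k_1-\dots-k_j}]W(z)^{\ell-j}.\tag{2}$$
In terms of generating series,
$$\sum_nn^{\underline q}u_nP_n(\omega)z^{n-q}=V_{F_0}(W(z))\prod_iW_{F_i}(z),\tag{3}$$
$$\sum_nn^{\underline q}u_n\pi_n(q_1,\dots,q_j)z^{n-q}=V^{(j)}(W(z))\prod_iW^{(q_i)}(z).\tag{4}$$

Put $u^{(j)}_n=[z^n]V^{(j)}(W(z))$. The chain rule gives
$$nu_n^{(j)}=\sum_kkw_k\,u^{(j+1)}_{n-k}.\tag{5}$$
Let $\xi_n$ be the size of the block containing a uniform point, divided by $n$. Then
$$\mathbb P(\xi_n=k/n)=\frac{kw_ku^{(1)}_{n-k}}{nu_n},\qquad\pi_n(q)=\mathbb E\,\xi_n^{q-1}+O(1/n).\tag{6}$$

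## 3. Convergence forces regular variation

In this section the model is arbitrary. Let $R\in[0,\infty]$ be the radius of convergence of $U$. The first lemma turns limits in $n$ into limits as $z\uparrow R$.

**Lemma 7.** *Suppose $\liminf(\pi_n(2)-\pi_n(3))>0$. Then there is $\varepsilon>0$ such that, for all large $n$,*
$$\varepsilon\,nu_n\le\sum_{\varepsilon n\le k\le(1-\varepsilon)n}kw_k\,u^{(1)}_{n-k}.\tag{7}$$
*Moreover $R>0$, and for every $q\ge2$ and every convergent sequence $\chi_n\to\chi$,*
$$\frac1{U^{(q)}(z)}\sum_nn^{\underline q}u_n\chi_nz^{n-q}\to\chi\qquad(z\uparrow R).\tag{8}$$

*Proof.* By (6), there is $\varepsilon>0$ with $\mathbb E\,\xi_n(1-\xi_n)\ge2\varepsilon$ for large admissible $n$. Then $\mathbb P(\varepsilon\le\xi_n\le1-\varepsilon)\ge\varepsilon$, which is (7). For inadmissible $n$, (7) is trivial.

Choose $k_0,m_0$ with $w_{k_0}u^{(1)}_{m_0}>0$, and put $y_i=(i+k_0+m_0)u_{i+k_0+m_0}$. Keeping a single term of (5) gives
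$$kw_k\le Cy_{k-k_0},\qquad u^{(1)}_m\le Cy_{m-m_0}.$$
Insert these bounds in (7). With $\eta=\varepsilon/2$ and a constant $K$, we get for large $n$
$$y_n\le Kn\max\{y_iy_{n-i}:\eta n\le i\le(1-\eta)n\}.$$
Therefore $x_n=K\eta^{-2}ny_n$ satisfies, for large $n$,
$$x_n\le\max\{x_ix_{n-i}:\eta n\le i\le(1-\eta)n\}.$$

For large $N$ let $\lambda_N=\max_{\eta N\le i<N}x_i^{1/i}$. Induction gives $x_n\le\lambda_N^n$ for all $n\ge\eta N$. Hence $R\ge1/\lambda_N>0$. If $R<\infty$, the same inequality shows that for each large $N$ some $i\ge\eta N$ has $x_iR^i\ge1$. So $\limsup n^2u_nR^n>0$, and $U^{(q)}(z)\to\infty$ as $z\uparrow R$ for $q\ge2$.

The left side of (8) is a weighted average of the $\chi_n$, and the weight of each fixed $n$ tends to zero. For $R<\infty$ we have just shown this. For $R=\infty$ it holds because $U$ is not a polynomial. This proves (8). ∎

For $0<z<R$, the identity $U'=V'(W)W'$ shows that $W(z)$ converges. Then (4), with all $q_i=1$, shows that every $V^{(j)}(W(z))$ is finite. So (3) and (4) are identities between finite numbers.

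The next lemma is an asymptotic version of the differential equation argument in Lukacs's characterization of the gamma law [12].

**Lemma 8.** *Suppose $\pi_n(2)\to\pi(2)$ and $\pi_n(3)\to\pi(3)$, where $\pi(2)^2<\pi(3)<\pi(2)$. Define $\alpha<1$ and $\theta>-\alpha$ by*
$$1+\theta=\frac{\pi(2)-\pi(3)}{\pi(3)-\pi(2)^2},\qquad1-\alpha=(1+\theta)\pi(2).$$
*Then $0<R=\rho<\infty$. As $t=\rho-z\downarrow0$, the functions $W'(z)$ and $U'(z)$ vary regularly in $t$, with indices $\alpha-1$ and $-1-\theta$. For every $q\ge1$,*
$$W^{(q)}(z)\sim(1-\alpha)^{\overline{q-1}}\,t^{1-q}W'(z),\qquad U^{(q)}(z)\sim(1+\theta)^{\overline{q-1}}\,t^{1-q}U'(z).\tag{9}$$

*Proof.* We have $\pi_n(1,1)=1-\pi_n(2)$ and $\pi_n(2,1)=\pi_n(2)-\pi_n(3)$. By (4) and (8), as $z\uparrow R$,
$$\frac{V'(W)W''}{U''}\to\pi(2),\qquad\frac{V''(W)W'^2}{U''}\to1-\pi(2),$$
$$\frac{V'(W)W'''}{U'''}\to\pi(3),\qquad\frac{V''(W)W'W''}{U'''}\to\pi(2)-\pi(3).$$
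All four limits are positive. Eliminating $U$ and $V$ gives
$$\frac{W'W'''}{W''^2}\to\frac{\pi(3)(1-\pi(2))}{\pi(2)(\pi(2)-\pi(3))}=1+\frac1{1-\alpha}.$$
Thus $\psi=W'/W''$ satisfies $\psi'\to-1/(1-\alpha)$. Since $\psi>0$, it follows that $R<\infty$ and that $\psi(R-)\ge0$ exists.

The first of the four limits says $U''/U'\sim1/(\pi(2)\psi)$. If $\psi(R-)>0$, then $U''/U'$ is bounded near $R$. Hence $U'$ and $U''$ are bounded, whereas the proof of Lemma 7 showed $U''\to\infty$. So $\psi(R-)=0$ and $\psi(z)\sim(R-z)/(1-\alpha)$. That is,
$$(R-z)\frac{W''}{W'}\to1-\alpha,\qquad(R-z)\frac{U''}{U'}\to1+\theta .$$
Integration gives the regular variation. In particular $W'(z)\to\infty$, so $\rho=R$. All derivatives are monotone, so repeated use of the monotone density theorem gives (9). ∎

### Proof of Theorem 3

**The partition.** The limit $\pi=\lim\pi_n$ describes an exchangeable partition of $\mathbb N$. Let $\xi$ be the frequency of the block containing $1$, so that $\pi(q)=\mathbb E\,\xi^{q-1}$.

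If $\xi\in\{0,1\}$ almost surely, we are in case (I). If $\xi$ is a constant in $(0,1)$, all blocks have this frequency. It must then be $1/m$, and we are in case (III).

Otherwise Lemma 8 applies. By (4), (8) and (9),
$$\pi(q_1,\dots,q_j)=\gamma_j\frac{\prod_i(1-\alpha)^{\overline{q_i-1}}}{(1+\theta)^{\overline{q-1}}},\qquad\gamma_j=\lim_{z\uparrow\rho}\frac{t^{j-1}V^{(j)}(W)\,W'^j}{U'} .$$
The limit $\gamma_j$ exists because the left side does, and $\gamma_1=1$. Write $1^j$ for $j$ singleton classes. Adding one sample point gives
$$\pi(1^j)=j\,\pi(2,1^{j-1})+\pi(1^{j+1}),\tag{10}$$
which reads $\gamma_{j+1}=(\theta+j\alpha)\gamma_j$. Hence $\pi=\pi_{\alpha,\theta}$.

If $\alpha\ge0$, this is case (II). If $\alpha<0$, nonnegativity of all $\gamma_j$ forces $\theta=m|\alpha|$ for an integer $m$, and $m\ge2$ since $\theta>-\alpha$. This is the symmetric Dirichlet case with parameter $|\alpha|$ [13, §3.2].

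**The product form.** Suppose $P_n\to P$. In case (I), let $L_C$ be the law of the limit given that there is one block, and $L_H$ its law given that all blocks are singletons. Choose them arbitrarily if the corresponding event is null. Then (1) holds.

In the other cases Lemma 7 applies, and $\pi(q)>0$ for all $q$. Divide (3) by (4) and use (8), first for patterns with one class and then for patterns with only singletons. This shows that the limits
$$L_C(F):=\lim_{z\uparrow R}\frac{W_F(z)}{W^{(q)}(z)},\qquad L_H(F):=\lim_{z\uparrow R}\frac{V_F(W(z))}{V^{(q)}(W(z))}\tag{11}$$
exist for $F$ on $[q]$, the second provided $\pi(1^q)>0$. They are the conditional $P$-probabilities of $F$ given one class and given $q$ classes, respectively.

Now let $\omega$ be any pattern with $\pi(q_1,\dots,q_j)>0$. Then $\pi(1^j)>0$, and dividing (3) by (4) gives (1). Patterns with $\pi(q_1,\dots,q_j)=0$ have $P(\omega)=0$.

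The laws in (11) are invariant under relabelling. It remains to check that they are consistent in $q$. Let $F'$ range over the one-point extensions of $F$. Consistency of $P$, together with (1), gives
$$\pi(q)L_C(F)=\pi(q,1)L_C(F)+\pi(q+1)\sum_{F'}L_C(F').$$
Since $\pi(q)=\pi(q,1)+\pi(q+1)$, we get $L_C(F)=\sum_{F'}L_C(F')$. The same argument with (10) applies to $L_H$ as long as $\pi(1^{q+1})>0$.

**All limits occur.** Let $\mathsf H_\ell$ and $\mathsf C_k$ be restrictions of structures with laws $L_H$ and $L_C$. Then $P_n$ has the form (1) with $\pi=\pi_n$, so we only have to realize $\pi$.

The weights $w_k=(1-\alpha)^{\overline{k-1}}/k!$ and $v_\ell=\prod_{i=1}^{\ell-1}(\theta+i\alpha)/\ell!$ give $\pi_n=\pi_{\alpha,\theta}$ exactly. The weights $w_k=1/k!$ and $v_\ell=\binom m\ell$ give $m$ equal parts in the limit.

For (I), take $w_k=2^{(k-1)^2}$, $v_1=p$, and $v_\ell=(1-p)2^{(\ell-1)^2}$ for $\ell\ge2$. The compositions $(n)$ and $(1,\dots,1)$ have weights $p\,2^{(n-1)^2}$ and $(1-p)2^{(n-1)^2}$. Since $(\ell-1)+\sum(k_i-1)=n-1$, each of the fewer than $2^{n-1}$ other compositions has weight at most $2^{(n-2)^2+1}$. Their total is negligible. ∎

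## 4. Local estimates

In this section the model is reduced, $0<\alpha<1$, and (W) and (V) hold. Replacing $w_k$ by $p_k$ and $v_\ell$ by $v_\ell\tau^\ell$ does not change $\mathsf G_n$. So assume $\rho=\tau=1$.

Let $S_\ell$ be the random walk with step law $(w_k)$. Then
$$u_n^{(j)}=\sum_\ell\ell^{\underline j}v_\ell\,\mathbb P(S_{\ell-j}=n).\tag{12}$$
This vanishes outside the residue class $\Lambda_j=(\ell-j)k_0+d\mathbb Z$, where $\ell$ is any index with $v_\ell>0$. If $n\in\Lambda_j$ and $w_k>0$, then $n-k\in\Lambda_{j+1}$. Set
$$g_j=T^{j-1}g\in RV_{\theta+j\alpha-1},\qquad r_n=\frac{u_n}{\kappa_0g_0(n)}\quad(n\text{ large}).$$
We study the statements
$$(\mathrm U_j)\qquad u^{(j)}_n\sim\kappa_jg_j(n)\quad\text{as }n\to\infty\text{ in }\Lambda_j,$$
$$(\mathrm L_j)\qquad\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1{g_j(n)}\sum_{1\le m\le\delta n}w_{n-m}\,g_{j+1}(m)=0 .$$
Condition (L) is $(\mathrm L_0)$. It implies every $(\mathrm L_j)$, because $T$ is nondecreasing.

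Let $a\in RV_{1/\alpha}$ be a positive nondecreasing asymptotic inverse of $T$. Let $Y$ be the stable variable with $\mathbb Ee^{-sY}=\exp(-\Gamma(1-\alpha)s^\alpha)$. Its density $f$ is bounded and uniformly continuous, and
$$\mathbb EY^{-s}=\Gamma(1-\alpha)^{-s/\alpha}\frac{\Gamma(1+s/\alpha)}{\Gamma(1+s)}\qquad(s>-\alpha).$$
Gnedenko's local limit theorem [10, Thm. 4.2.1] states that
$$\sup_{m\in\ell k_0+d\mathbb Z}\big|a(\ell)\mathbb P(S_\ell=m)-d\,f(m/a(\ell))\big|\to0 .$$
In particular $\sup_m\mathbb P(S_\ell=m)\le C/a(\ell)$. With $\phi(y,x)=y^{-1/\alpha}f(xy^{-1/\alpha})$, it also gives
$$n\,\mathbb P(S_{\ell-j}=m)=d\cdot\phi\big(\ell/T(n),m/n\big)+o(1).\tag{13}$$
This holds uniformly for $m\in\Lambda_j\cap[0,n]$, $v_\ell>0$, and $\ell/T(n)$ in a compact subset of $(0,\infty)$. A change of variables gives
$$d\,\sigma\int_0^\infty y^{\sigma+j-2}\phi(y,x)\,dy=d\,\sigma\alpha\,\mathbb E[Y^{-\theta-j\alpha}]\,x^{\theta+j\alpha-1}=\kappa_jx^{\theta+j\alpha-1}.\tag{14}$$
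Finally, by (W) and Karamata's theorem,
$$\sum_{k\le x}kw_k\sim\frac\alpha{1-\alpha}\,\frac x{T(x)}.\tag{15}$$

Split (12) as $s_j(n,\delta)+b_j(n,\delta)$, where $s_j$ contains the terms with $\ell\le\delta T(n)$.

**Lemma 9.** *For $\delta>0$, as $n\to\infty$ in $\Lambda_j$,*
$$\frac{b_j(n,\delta)}{g_j(n)}\to d\,\sigma\int_\delta^\infty y^{\sigma+j-2}\phi(y,1)\,dy .$$
*Consequently $\liminf_{n\in\Lambda_j}u^{(j)}_n/g_j(n)\ge\kappa_j$. If $\theta+j\alpha>1$, then $(\mathrm U_j)$ holds.*

*Proof.* Write $T=T(n)$. By Lemma 6,
$$\frac1{T^{j-1}M(T)}\sum_\ell\ell^{\underline j}v_\ell\,\delta_{\ell/T}\to\sigma y^{\sigma+j-2}dy$$
vaguely on $(0,\infty)$. Together with (13), this handles the range $\delta T<\ell\le2^iT$ for each fixed $i$.

For $\ell\ge T$, split the walk into two halves. Every step in the first half must be at most $n$. Applying the uniform local bound to the second half gives, for large $n$,
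$$\mathbb P(S_{\ell-j}=n)\le(1-1/T)^{\ell/3}\frac C{a(\ell/3)}\le\frac{C'}ne^{-\ell/(3T)}.$$
By Potter's bounds, the range $2^iT<\ell\le2^{i+1}T$ therefore contributes at most $Cg_j(n)2^{i(j+\sigma)}e^{-2^i/3}$. This is summable in $i$, which proves the limit. The lower bound follows from (14).

Now let $\eta=(\theta+j\alpha-1)/\alpha>0$. The function $Q(x)=x^{j-1}M(x)/a(x)$ is in $RV_\eta$, and $Q(T)\sim g_j(n)$. For $x\ge1$, the terms of (12) with $x/2<\ell\le x$ sum to at most $CQ(x)$. Sum this over $x=2^{-i}\delta T\ge1$ using Potter's bounds. For large $n$ we get
$$s_j(n,\delta)\le C'Q(\delta T)\sim C'\delta^\eta g_j(n),$$
with $C'$ independent of $\delta$. This gives $(\mathrm U_j)$. ∎

In particular, all large $n\in\Lambda_0$ are admissible, and $\liminf r_n\ge1$.

The next lemma lowers $j$ by one. For $n\in\Lambda_j$ define a measure on $[0,1]$ by
$$\nu_{j,n}=\sum_k\frac{T(n)kw_k}n\cdot\frac{u^{(j+1)}_{n-k}}{g_{j+1}(n)}\,\delta_{k/n}.$$
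By (5), its total mass is $u^{(j)}_n/g_j(n)$.

**Lemma 10.** *Assume $(\mathrm U_{j+1})$. Then $\nu_{j,n}$ converges vaguely on $[0,1)$ to $\kappa_j\cdot\mathrm{Beta}(1-\alpha,\theta+(j+1)\alpha)$. Moreover, $(\mathrm U_j)$ and $(\mathrm L_j)$ are equivalent.*

*Proof.* By (15), $\sum_{k\le n}n^{-1}T(n)kw_k\delta_{k/n}$ converges weakly on $[0,1]$ to $\alpha x^{-\alpha}dx$. By $(\mathrm U_{j+1})$ and uniform convergence, the vague limit of $\nu_{j,n}$ on $[0,1)$ is
$$\kappa_{j+1}\,\alpha x^{-\alpha}(1-x)^{\theta+(j+1)\alpha-1}dx .$$
Using $\theta+(j+1)\alpha=\alpha(\sigma+j)$, the beta integral shows that its mass is $\kappa_j$. This proves the first claim.

Call a function of $(n,\delta)$ *negligible* if its $\lim_{\delta\downarrow0}\limsup_n$ is zero. By the first claim, $(\mathrm U_j)$ holds if and only if $\nu_{j,n}([1-\delta,1])$ is negligible. Up to a factor in $[1-\delta,1]$, this mass equals
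$$I(n,\delta)=\frac1{g_j(n)}\sum_{0\le m\le\delta n}w_{n-m}u^{(j+1)}_m ,$$
which vanishes for $n\notin\Lambda_j$. Let $J(n,\delta)$ be the expression in $(\mathrm L_j)$.

If either $I$ or $J$ is negligible, keeping one fixed $m$ with a positive coefficient shows that $w_n=o(g_j(n))$. Any bounded range of $m$ then contributes $o(1)$ to both sums.

For large $m$ we have $u^{(j+1)}_m\le Cg_{j+1}(m)$. So $I$ is negligible if $J$ is.

Conversely, suppose $I$ is negligible. Given $n$, choose $0\le i<d$ with $n+i\in\Lambda_j$. If $w_{n-m}>0$, then $m+i\in\Lambda_{j+1}$, so $g_{j+1}(m)\le Cu^{(j+1)}_{m+i}$ for large $m$. Hence $J(n,\delta)\le C'I(n+i,2\delta)+o(1)$, and $J$ is negligible. ∎

**Lemma 11.** *If $(r_n)$ is bounded, then $(\mathrm U_1)$ holds. If $\liminf(\pi_n(2)-\pi_n(3))>0$, then $(r_n)$ is bounded.*

*Proof.* Since $w_{k_0}\mathbb P(S_{\ell-1}=m)\le\mathbb P(S_\ell=m+k_0)$, we have
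$$s_1(m,\delta)\le\delta\,T(m)\,u_{m+k_0}/w_{k_0}.$$
Combine this with Lemma 9. There is a constant $C$ such that, for each $\delta>0$ and all sufficiently large $m$,
$$\frac{u^{(1)}_m}{g_1(m)}\le\kappa_1+\delta+C\delta\,r_{m+k_0}.\tag{16}$$
If $(r_n)$ is bounded, (16) and the lower bound in Lemma 9 give $(\mathrm U_1)$.

Under the second hypothesis, (7) and (15) give, for large $n$,
$$r_n\le C'\max_{\varepsilon n\le m\le(1-\varepsilon)n}\frac{u^{(1)}_m}{g_1(m)} .$$
Apply (16) with $\delta$ so small that $CC'\delta\le\frac12$. Then $r_n\le C''+\frac12\max_{n_1\le m<n}r_m$ for a fixed $n_1$ and all large $n$. By induction $(r_n)$ is bounded. ∎

**Lemma 12.** *Assume (A), and let $P=\mathbf{PD}(\alpha,\theta,L_H,L_C)$. Then $P_n\to P$ along every sequence of admissible $n$ on which $r_n\to1$. Without (A), $\pi_n\to\pi_{\alpha,\theta}$ along every such sequence.*

*Proof.* With $T=T(n)$, rewrite (2) as
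$$\kappa_0r_nP_n(\omega)=\frac{n^q}{n^{\underline q}}\sum_{\ell,k_1,\dots,k_j}\frac{\ell^{\underline j}v_\ell h_{F_0}(\ell)}{T^{j-1}M(T)}\Big(\prod_{i=1}^j\frac{T\,k_i^{\underline{q_i}}w_{k_i}c_{F_i}(k_i)}{n^{q_i}}\Big)\,n\,\mathbb P\Big(S_{\ell-j}=n-\sum_ik_i\Big).$$
Put $y=\ell/T$ and $x_i=k_i/n$. By (A), (15) and Lemma 6, the first $j+1$ factors in the sum define measures that converge vaguely to
$$L_H(F_0)\,\sigma y^{\sigma+j-2}dy\qquad\text{and}\qquad L_C(F_i)\,\alpha x_i^{q_i-\alpha-1}dx_i .$$
The last factor is given by (13).

All terms are nonnegative. Insert a continuous cutoff with compact support in $\{y>0,\ x_i>0,\ \sum x_i<1\}$, let $n\to\infty$, and then let the cutoff increase to $1$. Integrating over $y$ by (14), we obtain
$$\liminf r_nP_n(\omega)\ge L_H(F_0)\prod_iL_C(F_i)\cdot\frac{\kappa_j\alpha^j}{\kappa_0}\int_{\sum x_i<1}\Big(1-\sum_ix_i\Big)^{\theta+j\alpha-1}\prod_ix_i^{q_i-\alpha-1}dx_i .$$
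The Dirichlet integral equals $\Gamma(\theta+j\alpha)\prod_i\Gamma(q_i-\alpha)/\Gamma(q+\theta)$. The definition of $\kappa_j$ gives
$$\frac{\kappa_j\alpha^j\,\Gamma(\theta+j\alpha)}{\kappa_0}=\frac{\Gamma(1+\theta)}{\Gamma(1-\alpha)^j}\prod_{i=1}^{j-1}(\theta+i\alpha).$$
Hence $\liminf r_nP_n(\omega)\ge P(\omega)$.

Both $P_n$ and $P$ are probability distributions on the finite set of patterns on $[q]$. So $r_n\to1$ forces $P_n\to P$. For the last claim, keep the weights and take edgeless heads and components, which satisfy (A). ∎

## 5. Proofs of the remaining results

### Proof of Theorem 2

**(a)⇒(b)** is Kingman's correspondence.

**(b)⇒(d).** Lemma 8 applies and returns the given $\alpha$ and $\theta$. By the Tauberian theorem, $B(x)=\sum_{k\le x}kw_k\rho^k$ is in $RV_{1-\alpha}$. Since $0<\alpha<1$, partial summation gives
$$\sum_{k>x}w_k\rho^k=\int_x^\infty\frac{B(y)}{y^2}dy-\frac{B(x)}x\sim\frac{1-\alpha}\alpha\,\frac{B(x)}x .$$
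This proves (W). Normalize so that $\rho=\tau=1$.

The function $s(t)=1-W(1-t)$ is continuous, strictly increasing, and regularly varying at $0$ with index $\alpha$. The function $V'(1-s(t))=U'(1-t)/W'(1-t)$ has index $-(\theta+\alpha)$ in $t$. So $V'(1-s)$ is finite for small $s>0$ and varies regularly in $s$ with index $-\sigma$. The Tauberian theorem gives (V).

Section 4 now applies. By Lemma 11, $(r_n)$ is bounded and $(\mathrm U_1)$ holds. By (6), $\nu_{0,n}$ is $\kappa_0r_n$ times the law of $\xi_n$. These measures have bounded mass, so the convergence in Lemma 10 extends to continuous test functions vanishing at $1$. Taking $1-x$ gives
$$r_n\,\mathbb E(1-\xi_n)\to\frac{\theta+\alpha}{1+\theta}.$$
By (b), $\mathbb E(1-\xi_n)$ has the same positive limit. Hence $r_n\to1$, which is (d).

**(d)⇒(c).** Lemma 11 gives $(\mathrm U_1)$, and Lemma 10 then gives $(\mathrm L_0)$.

**(c)⇒(d).** All $(\mathrm L_j)$ hold. By Lemma 9, $(\mathrm U_j)$ holds for large $j$. Downward induction with Lemma 10 gives $(\mathrm U_0)$.

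**(d)⇒(a)** follows from Lemma 12 and Kingman's correspondence. ∎

### Proof of Theorem 1

Suppose the four conditions hold. Then $r_n\to1$ by Theorem 2, and Lemma 12 gives convergence with blocks.

Conversely, suppose $P_n\to\mathbf{PD}(\alpha,\theta,L_H,L_C)$. Theorem 2 gives (W), (V) and (L). Normalize so that $\rho=\tau=1$. The limits (11) hold with $R=1$ and with the given $L_H$ and $L_C$. As $z\uparrow1$, $W(z)$ increases continuously to $1$. Apply Lemma 6 with $m_k=kw_k$ and $\tilde m_k=k^{\underline q}w_k$, and again with $m_\ell=\ell v_\ell$ and $\tilde m_\ell=\ell^{\underline q}v_\ell$. This yields (A).

For the last assertion, assume (W), (V) and (A). The density argument follows an idea of Garsia and Lamperti [9] for renewal sequences. With $x=1/(1-z)$, (15) and (V) give
$$W'(z)\sim\frac{\alpha\Gamma(1-\alpha)\,x}{T(x)},\qquad1-W(z)\sim\frac{\Gamma(1-\alpha)}{T(x)},\qquad V'(z)\sim\Gamma(1+\sigma)M(x).$$
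Therefore $U'(z)\sim d^{-1}\kappa_0\Gamma(1+\theta)x^2g_0(x)$. By the Tauberian theorem,
$$\sum_{n\le x}nu_n\sim\frac{\kappa_0x^2g_0(x)}{d(1+\theta)}\sim\sum_{n\le x,\ n\in\Lambda_0}\kappa_0\,ng_0(n).$$
Since $\liminf r_n\ge1$, it follows that
$$\sum_{x/2<n\le x,\ n\in\Lambda_0}|r_n-1|=o(x).$$
Hence $r_n\to1$ along a subset of $\Lambda_0$ of relative density one, and Lemma 12 gives convergence along it.

Any limit law of the ranked $K_i/n$ along the full sequence would therefore be $\mathrm{PD}(\alpha,\theta)$. By Theorem 2 this would imply (L). ∎

### Proof of Corollary 4

Under (W) and (V), convergence of $\mathsf H_\ell$ and $\mathsf C_k$ implies (A), because the denominators in (A) diverge. So (W), (V) and (L) imply $(\ast)$. They also imply $N_n\to\infty$ in probability, since $(\mathrm U_0)$ and Lemma 9 give
$$\lim_{\delta\downarrow0}\lim_n\mathbb P(N_n>\delta T(n))=1.$$

For the converse in part 1, take edgeless heads and complete components. For permutations, take increasing heads and decreasing components. The probabilities of sampling an edge and a triangle are then $\pi_n(2)$ and $\pi_n(3)$. Thus $(\ast)$ implies Theorem 2(b).

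For the converse in part 2, note that two sample points share a block of size at most $\sqrt n$ with probability $O(n^{-1/2})$. Since also $N_n\to\infty$, the probabilities of sampling an edge and a triangle are, up to $o(1)$,
$$\pi_n(2)e_C+(1-\pi_n(2))e_H$$
and
$$\pi_n(3)\Delta_C+3(\pi_n(2)-\pi_n(3))e_Ce_H+(1-3\pi_n(2)+2\pi_n(3))\Delta_H .$$
The same formulas hold exactly for the limit, with $\pi_{\alpha,\theta}$ in place of $\pi_n$. This affine map of $(\pi_n(2),\pi_n(3))$ has determinant $(e_C-e_H)(\Delta_C+2\Delta_H-3e_Ce_H)\ne0$. So $(\ast)$ again implies Theorem 2(b). ∎

### Proof of Proposition 5

Recall that $g\in RV_{\alpha+\theta-1}$.

If $\alpha+\theta>1$, then $\max_{m\le n}g(m)\sim g(n)$. The upper limit in (L) is then at most $(1-\delta)^{-\alpha}-1$, which tends to $0$ with $\delta$.

If $p_n=O(1/(nT(n)))$, the upper limit in (L) is $O(\delta^{\alpha+\theta})$ by Karamata's theorem.

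Now let $\alpha+\theta\le1$. Keeping one term shows that (L) implies
$$T(n)p_n/g(n)\to0.\tag{17}$$
Start with the weights $k^{-1-\alpha}$, add $k^{-\alpha}/i$ at each $k=2^i$ with $i\ge1$, and normalize to a probability distribution $(w_k)$. Take $v_\ell=\ell^{\sigma-2}/\log(\ell+1)$.

The added atoms change the tail by $O(x^{-\alpha}/\log x)$, so (W) holds. Condition (V) holds too, with $g(n)\asymp n^{\alpha+\theta-1}/\log n$. At $n=2^i$ the ratio in (17) has order $n^{1-\alpha-\theta}\ge1$. So (L) fails. ∎
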